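\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\RR{\mathbb{R}}
\newcommand\ep{\epsilon}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Op{\operatorname{Op}}
\newcommand\dv{\operatorname{div}}

\title[Normal derivatives on Lipschitz boundaries]
{Normal derivatives of Dirichlet eigenfunctions on manifolds with Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be the normal derivative of a normalized Dirichlet eigenfunction, with eigenvalue $\lambda$, on a compact Riemannian manifold $M$. Hassell and Tao showed that $\|\psi\|_2^2$ is comparable to $\lambda$ if $M$ is smooth and has no trapped geodesics. We prove this when the boundary is only Lipschitz and the metric is only $C^1$. Our bounds hold for spectral clusters of any width less than $2\pi/L$, where $L$ is the length of the longest geodesic in $M$. This statement can fail for width $2\pi/L$, for a H\"older boundary, and for a Lipschitz metric. We also prove a converse: for a generic $C^1$ metric, the lower bound for eigenfunctions holds only if no geodesic is trapped. The proof of the lower bound uses Rellich's identity for vector fields, and no analysis of reflection at the boundary.
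\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a smooth closed connected manifold of dimension $n\ge2$, with a Riemannian metric $g$ of class $C^1$. Let $M\subset N$ be the closure of a domain with nonempty Lipschitz boundary $Y$. This means that near each point of $Y$, in some smooth chart, $M$ is the region above a Lipschitz graph. Smooth compact connected manifolds with nonempty boundary are a special case. Write $H$ for the positive Dirichlet Laplacian on $M$, with domain $D(H)=\{u\in H^1_0:\Delta u\in L^2\}$. Let $u_j$ be orthonormal eigenfunctions, $\lambda_j$ their eigenvalues and $\psi_j=\pa_\nu u_j$ their normal derivatives. We ask when
\begin{equation}\label{bounds}
c\lambda_j\le\|\psi_j\|^2_{L^2(Y)}\le C\lambda_j
\end{equation}
for all eigenfunctions, with positive constants depending only on $M$ and $g$.

Let $V$ be the Hamilton vector field of $p(x,\xi)=|\xi|_g^2$. A \emph{geodesic} is the projection to $N$ of an integral curve of $V/2$ in $\{p=1\}$. As $V$ is merely continuous, geodesics may branch. A geodesic is \emph{trapped} if it is defined on all of $\RR$ and stays in $M$; it is allowed to touch $Y$. We write $L(M)$ for the supremum of the lengths of geodesics contained in $M$. By the Arzel\`a--Ascoli theorem, $L(M)<\infty$ exactly when no geodesic is trapped.

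The question goes back to Ozawa \cite{Oz}. For smooth $M$ and $g$, Hassell and Tao \cite{HT} proved the upper bound in general, and the lower bound in the absence of trapped geodesics. Xu \cite{Xu} extended their theorem to sufficiently narrow spectral clusters. The lower bound also follows from the observability theorem of Bardos, Lebeau and Rauch \cite{BLR}. The regularity needed for that theorem was reduced to a $C^3$ boundary and a $C^2$ metric by Burq \cite{Bu}, and to a $C^2$ boundary and a $C^1$ metric by Burq, Dehman and Le Rousseau \cite{BDL}. These three works allow observation on a part of $Y$, which we do not consider. They follow waves through their reflections, and this requires regularity of $Y$. On Lipschitz domains the upper bound is classical \cite{Ne}, but to our knowledge the lower bound has been available only under multiplier conditions stronger than $L(M)<\infty$. Three examples indicate what one can hope for.

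\medskip
{\it Example 1 --- Euclidean domains.} If $M\subset\RR^n$, Rellich's identity \cite{Re} for the vector field $x\cdot\pa_x$ reads $2\lambda_j=\int_Y(x\cdot\nu)|\psi_j|^2d\sigma$. This gives the lower bound for any Lipschitz boundary. The same proof works whenever some vector field has a positive commutator with $H$. However, there are surfaces with $L(M)<\infty$ which carry no such vector field \cite[Example 8]{HT}.

\medskip
{\it Example 2 --- the disc.} For the unit disc, $L(M)=2$. The frequencies $\lambda_j^{1/2}$ of the radial eigenfunctions are the zeros of $J_0$, and by Sturm comparison consecutive zeros are less than $\pi$ apart. Some nonzero combination of two consecutive radial eigenfunctions has zero normal derivative. So no lower bound holds for frequency windows of width $2\pi/L(M)$.

\medskip
{\it Example 3 --- a hyperbolic surface with geodesic boundary.} Here the boundary curves are trapped. Odd reflection turns $u_j$ into an eigenfunction on the double of $M$. Galkowski and Zelditch \cite[Theorem 1.1]{GZ}, building on Dyatlov and Jin \cite{DJ}, bound its Cauchy data on $Y$ from below, and \eqref{bounds} follows. Thus the geodesic condition is not necessary for every individual metric.

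\medskip
Our main result is that the geodesic condition suffices on every Lipschitz domain, for all the windows that Example 2 allows.

\begin{thm}\label{main}
Let $Y$ be Lipschitz and let $g$ be $C^1$. Then the upper bound in \eqref{bounds} holds. If $M$ has no trapped geodesic, then so does the lower bound, and moreover:
\begin{enumerate}
\item[(i)] For every $L>L(M)$ there are $C$ and $\lambda_0$ such that
\begin{equation}\label{quasi}
\lambda^{1/2}\|u\|\le C\|\pa_\nu u\|_{L^2(Y)}+\frac{L}{2\pi}\|(H-\lambda)u\|
\end{equation}
for all $u\in D(H)$ and $\lambda\ge\lambda_0$.
\item[(ii)] Fix $\delta<\pi/L(M)$. For large $\lambda$, every $u$ in the span of the $u_j$ with $|\lambda_j^{1/2}-\lambda^{1/2}|\le\delta$ satisfies
$c\lambda\|u\|^2\le\|\pa_\nu u\|^2_{L^2(Y)}\le C\lambda\|u\|^2$.
\item[(iii)] Fix $T>L(M)$. Every solution of $w_{tt}+Hw=0$ with finite energy $E=\|w_t\|^2+\|\nabla w\|^2$ satisfies
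$cE\le\int_0^T\|\pa_\nu w\|^2_{L^2(Y)}\,dt\le CE$.
\end{enumerate}
\end{thm}

Despite Example 3, the geodesic condition is necessary if the lower bound is to survive $C^1$ perturbations of the metric, and it is necessary for a generic $C^1$ metric.

\begin{thm}\label{converse}
If $M$ has a trapped geodesic, then every $C^1$ neighbourhood of $g$ contains a smooth metric for which $\|\psi_j\|_{L^2(Y)}\le\exp(-c\lambda_j^{1/2})$ for some $c>0$ and infinitely many $j$. For a residual set of $C^1$ metrics on $N$, the lower bound in \eqref{bounds} holds on $M$ if and only if $M$ has no trapped geodesic.
\end{thm}

As in \cite{HT}, we obtain the lower bound from a positive commutator, and we take its symbol to be polynomial in $\xi$, a device due to Morawetz, Ralston and Strauss \cite{MRS}. The boundary terms of such a commutator contain higher derivatives of $u$, which have no traces on a Lipschitz boundary. We avoid them by showing that if the normal derivative of a quasimode is negligible, then its normalized first derivatives are close in $L^2$ to quasimodes with the same property. This follows from Rellich's identity and the fact that derivatives commute (Lemma~\ref{key}). Section~\ref{further} shows that Theorem~\ref{main} does not extend to H\"older boundaries or to Lipschitz metrics.

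\section{Rellich's identity and the upper bound}\label{rellich}
For $\lambda\ge1$ and a real vector field $X$, put
$$
h=\lambda^{-1/2},\quad P_h=h(H-\lambda),\quad \Psi_hu=h\pa_\nu u,\quad D_X=-ihX,\quad \nu_X=g(X,\nu),
$$
where $\nu$ is the outward unit normal. Inner products are linear in the first argument. Patching together the downward vertical directions of finitely many boundary charts, we obtain a smooth vector field $Z$ with
\begin{equation}\label{Z}
\nu_Z\ge1\quad\text{almost everywhere on }Y.
\end{equation}
Let $\Phi_t$ be its flow. For small $t>0$, the map $\Phi_{-t}$ takes $M$ into its interior, and $\Phi_{-t}(y)$ approaches $y\in Y$ nontangentially as $t\to0$.

\begin{lem}\label{lem-rellich}
If $u\in D(H)$, then $\pa_\nu u\in L^2(Y)$ and Green's formula holds. For $u,v\in D(H)$ and $X$ of class $C^1$,
\begin{equation}\label{R}
\begin{split}
\langle\nu_X\Psi_hu,\Psi_hv\rangle_Y={}&i\langle P_hu,D_Xv\rangle-i\langle D_Xu,P_hv\rangle
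+h^2\int_M(\mathrm{Lie}_Xg)(\nabla u,\nabla\bar v)\,dg\\
&+\int_M(\dv X)\big(u\bar v-h^2g(\nabla u,\nabla\bar v)\big)\,dg .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We use the following theorem, proved by Jerison and Kenig \cite{JK} in $\RR^n$ and by Mitrea and Taylor \cite{MT} for $C^1$ metrics. If a harmonic function in $H^1(M)$ has boundary value in $H^1(Y)$, then its gradient has nontangential maximal function in $L^2(Y)$. The gradient also has nontangential limits almost everywhere, whose tangential part is the gradient of the boundary value.

Extend $Hu$ to an $L^2$ function of mean zero on $N$, and solve Poisson's equation there. This expresses $u$ as the sum of a function in $H^2(N)$ and a harmonic function of the above kind. Since $u$ vanishes on $Y$, it follows that $(\nabla u)\circ\Phi_{-t}\to(\pa_\nu u)\nu$ in $L^2(Y)$. We may therefore apply the divergence theorem on $\Phi_{-t}(M)$, where $u$ and $v$ are in $H^2$, and let $t\to0$. This gives Green's formula.

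For \eqref{R}, do the same with the field $(X\bar v)\nabla u+(Xu)\nabla\bar v-g(\nabla u,\nabla\bar v)X$. Its normal component on $Y$ is $\nu_X\,\pa_\nu u\,\pa_\nu\bar v$, and its divergence is
$$
(X\bar v)\Delta u+(Xu)\Delta\bar v+(\mathrm{Lie}_Xg)(\nabla u,\nabla\bar v)-(\dv X)g(\nabla u,\nabla\bar v).
$$
Multiply by $h^2$, substitute $-h^2\Delta=1+hP_h$, and use $\int X(u\bar v)\,dg=-\int(\dv X)u\bar v\,dg$.
\end{proof}

Integration by parts, and \eqref{R} with $X=Z$, give
\begin{equation}\label{upper1}
\begin{gathered}
\|h\nabla u\|^2=\|u\|^2+h\langle P_hu,u\rangle,\\
\|\Psi_hu\|^2\le C\big(\|P_hu\|\,\|h\nabla u\|+\|h\nabla u\|^2+\|u\|^2\big).
\end{gathered}
\end{equation}
Hence
\begin{equation}\label{upper2}
\|\pa_\nu u\|_{L^2(Y)}\le C\big(\lambda^{1/2}\|u\|+\|(H-\lambda)u\|\big),\qquad u\in D(H),\ \lambda\ge1.
\end{equation}
This contains the upper bounds in \eqref{bounds} and in part (ii) of Theorem~\ref{main}.

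We shall also use the fact that
\begin{equation}\label{uc}
\pa_\nu u\neq0\quad\text{for every eigenfunction }u.
\end{equation}
Otherwise the extension of $u$ by zero would be an eigenfunction on $N$ vanishing on an open set. This contradicts unique continuation, which is valid for Lipschitz metrics \cite{AKS}.

\section{The high energy limit}\label{limit}
We now pass to a limit in which \eqref{R} becomes an exact commutation relation. A semiclassical measure, as in \cite{GL}, describes a single sequence of quasimodes. We need to modify sequences and pair them with each other, so we keep all of them in one Hilbert space.

Fix a sequence $h_k\to0$ and a free ultrafilter on $\mathbb N$. All limits in $k$ are taken along this ultrafilter. Let $\cL$ be the ultrapower of $L^2(M)$. It is the Hilbert space of bounded sequences $(u_k)$, with inner product $\lim\langle u_k,v_k\rangle$, modulo the sequences of norm zero. We write $[u_k]$ for the class of a sequence. Let $\cY$ be the ultrapower of $L^2(Y)$. Multiplication by $\nu_X$ is a bounded self-adjoint operator on $\cY$, and $\nu_Z\ge1$.

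Call $(u_k)$ \emph{admissible} if $u_k\in D(H)$ and $\|u_k\|+\|P_{h_k}u_k\|$ is bounded. Let $\cD\subset\cL$ be the space of classes of admissible sequences, and let $\cH$ be its closure.

The resolvents $(P_{h_k}-i)^{-1}$ define a normal operator $R$ on $\cL$, with range $\cD$, such that $R-R^*=2iRR^*$. Thus $\ker R=\cH^\perp$, and
$$
P=(R|_{\cH})^{-1}+i
$$
is self-adjoint on $\cH$ with domain $\cD$. For admissible $(u_k)$, the vector $P[u_k]$ is the orthogonal projection of $[P_{h_k}u_k]$ onto $\cH$.

If an admissible sequence has class zero, then $h_k\nabla u_k\to0$ and $\Psi_{h_k}u_k\to0$ by \eqref{upper1}. So for continuous vector fields $X$ there are well defined linear maps
$$
\Psi:\cD\to\cY,\quad[u_k]\mapsto[\Psi_{h_k}u_k],\qquad\qquad
T_X:\cD\to\cL,\quad[u_k]\mapsto[D_Xu_k].
$$
Write $\ell_X(x,\xi)=\xi(X(x))$ for the symbol of $D_X$, and $S^*M$ for the part of $\{p=1\}$ lying over $M$.

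\begin{lem}\label{calculus}
There is a unital $*$-homomorphism $\Op$ from $C(S^*M)$ to the bounded operators on $\cH$ such that $\Op(f)$ is multiplication by $f$ for $f\in C(M)$, and $\Op(\ell_X)=T_X$ on $\cD$.
\end{lem}

\begin{proof}
Multiplication by a smooth function preserves admissibility, so multiplication by a continuous function preserves $\cH$. By \eqref{upper1}, $\|T_Xu\|\le\sup|X|\,\|u\|$.

We claim that $T_X\cD\subset\cH$. By the last bound we may assume that $X$ is $C^1$. Let $(u_k)$ be admissible, let $w=[w_k]\in\cH^\perp$, and put $v_k=(P_{h_k}-i)^{-1}w_k$. Then $(v_k)$ is admissible, its class is $Rw=0$, and $[P_{h_k}v_k]=w$. In \eqref{R} for $u_k$ and $v_k$, every term other than $\langle D_Xu_k,P_{h_k}v_k\rangle$ therefore tends to zero. So $\langle T_X[u_k],w\rangle=0$, as claimed.

Thus $T_X$ extends to a bounded operator on $\cH$. Integrating by parts shows that it is self-adjoint. The Leibniz rule shows that it commutes with multiplication operators. For $C^1$ fields $X,W$ and $u,v\in H^1_0$ we have
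$$
\langle Xu,Wv\rangle-\langle Wu,Xv\rangle=\big\langle\big([X,W]+(\dv X)W-(\dv W)X\big)u,v\big\rangle,
$$
as one checks first for test functions. Multiplying by $h_k^2$ and taking the limit gives $T_XT_W=T_WT_X$. Hence the $T_X$ and the multiplication operators generate a commutative $C^*$-algebra.

Using local orthonormal frames and a quadratic partition of unity, write
\begin{equation}\label{frame}
p=\sum_{j=1}^m\ell_{X_j}^2
\end{equation}
with $C^1$ fields $X_j$. Then $\sum T_{X_j}^2=1$ by \eqref{upper1}, and $T_X=\sum g(X,X_j)T_{X_j}$. A character of the algebra restricts on $C(M)$ to evaluation at a point $x$. By these two identities, it sends $T_X$ to $\xi(X(x))$ for a unit covector $\xi$ at $x$. This defines a continuous map from the spectrum of the algebra to $S^*M$, and Gelfand's theorem provides $\Op$.
\end{proof}

For real $a\in C^1(T^*N)$ and $u,v\in\cD$, define
\begin{equation}\label{B}
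B_a(u,v)=\langle\Op(Va)u,v\rangle-i\langle\Op(a)u,Pv\rangle+i\langle Pu,\Op(a)v\rangle .
\end{equation}
This is the form of $\Op(Va)-i[P,\Op(a)]$, and it plays the role of the boundary term in the commutator. Since $Vp=0$ and $\Op(p)=1$,
\begin{equation}\label{Bp}
B_p=0,\qquad B_{ap}=B_a.
\end{equation}

Now take the limit of \eqref{R}, expanding the gradients in the fields $X_j$ of \eqref{frame}. The last integral tends to zero, because $\Op(1-p)=0$. The quadratic form on $T^*N$ corresponding to $\mathrm{Lie}_Xg$ is $V\ell_X$. We obtain
\begin{equation}\label{Rlim}
B_{\ell_X}(u,v)=\langle\nu_X\Psi u,\Psi v\rangle,\qquad u,v\in\cD,
\end{equation}
for every $C^1$ field $X$.

\section{The lower bound on Lipschitz domains}\label{lower}
The main step is to show that $\Psi u=0$ forces $B_a(u,\cdot)$ to vanish for every symbol $a$, and not only for the linear ones. This step makes no assumption on geodesics.

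\begin{lem}\label{leibniz}
Suppose that $u\in\cD$ and $\Psi u=0$, and let $X$ be a $C^1$ field. Then $T_Xu\in\cD$, and $B_{a\ell_X}(u,v)=B_a(T_Xu,v)$ for all real $a\in C^1$ and all $v\in\cD$.
\end{lem}

\begin{proof}
By \eqref{Rlim}, $\langle T_Xu,Pv\rangle=\langle T_XPu-i\Op(V\ell_X)u,v\rangle$ for all $v\in\cD$. As $P$ is self-adjoint, $T_Xu\in\cD$ and
$$
PT_Xu=T_XPu-i\Op(V\ell_X)u.
$$
Insert this in the definition of $B_a(T_Xu,v)$, and use $V(a\ell_X)=\ell_XVa+aV\ell_X$.
\end{proof}

\begin{lem}\label{key}
Under the same hypotheses, $\Psi T_Xu=0$.
\end{lem}

\begin{proof}
For each $C^1$ field $W$ put $\phi_W=\Psi T_Wu\in\cY$. Lemma~\ref{leibniz} and \eqref{Rlim} give
\begin{equation}\label{quadratic}
B_{\ell_{W'}\ell_W}(u,v)=\langle\nu_{W'}\phi_W,\Psi v\rangle,\qquad v\in\cD.
\end{equation}
For small $\ep>0$ the form $p-\ep^2\ell_X^2$ is positive definite, so we can choose the decomposition \eqref{frame} with $X_1=\ep X$.

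The left side of \eqref{quadratic} is symmetric in $W$ and $W'$. Applying this to the pair $Z,X_j$, with $v=T_{X_j}u$, gives
$$
\langle\nu_Z\phi_{X_j},\phi_{X_j}\rangle=\langle\nu_{X_j}\phi_Z,\phi_{X_j}\rangle=\overline{\langle\nu_{X_j}\phi_{X_j},\phi_Z\rangle}.
$$
Next take $W=W'=X_j$ and $v=T_Zu$ in \eqref{quadratic}, and sum over $j$. By \eqref{Bp},
$$
\sum_j\langle\nu_{X_j}\phi_{X_j},\phi_Z\rangle=B_p(u,T_Zu)=0.
$$
Therefore $\sum_j\langle\nu_Z\phi_{X_j},\phi_{X_j}\rangle=0$. Since $\nu_Z\ge1$, every $\phi_{X_j}$ vanishes, and in particular $\phi_X=0$.
\end{proof}

{\it Remark.} The symmetry of \eqref{quadratic} resembles the compatibility conditions in Liv\v sic's theory of commuting nonselfadjoint operators \cite{LKMV}.

\begin{lem}\label{free}
If $u\in\cD$ and $\Psi u=0$, then $B_a(u,v)=0$ for all real $a\in C^\infty(T^*N)$ and all $v\in\cD$.
\end{lem}

\begin{proof}
For $a=\ell_{W_1}\cdots\ell_{W_r}$ we use induction on $r\ge1$. The case $r=1$ is \eqref{Rlim}. For $r>1$, Lemma~\ref{leibniz} removes the last factor and replaces $u$ by $T_{W_r}u$, which lies in the kernel of $\Psi$ by Lemma~\ref{key}. A function $a$ of $x$ alone can be replaced by $ap$, by \eqref{Bp}. So the claim holds for all polynomials in $\xi$ with smooth coefficients. These approximate any smooth $a$ in $C^1$ near $S^*M$, and \eqref{B} is continuous in that norm.
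\end{proof}

We now use the geodesic condition. The next lemma is a standard construction of an escape function, arranged so that uniqueness of integral curves is not needed.

\begin{lem}\label{escape}
If $L'>L(M)$, there is a smooth function $s$ near $S^*M$ such that $0\le s\le L'$ and $Vs\ge2$ on $S^*M$.
\end{lem}

\begin{proof}
Embed $T^*N$ in $\RR^d$ and put $K=S^*M$. Extend $V/2$ from $K$ to a continuous, compactly supported vector field $F$ on $\RR^d$. Call a piecewise $C^1$ curve $z:[0,t]\to\RR^d$ an $\ep$-curve if $\sup\operatorname{dist}(z,K)<\ep$ and $\sup|\dot z-F(z)|<\ep$. For some $\ep>0$, every $\ep$-curve has $t<L'$. Otherwise the Arzel\`a--Ascoli theorem would produce a geodesic of length $L'$ in $M$.

For $\operatorname{dist}(z,K)<\ep$, let $\tau(z)\in[0,L']$ be the supremum of the durations of the $\ep$-curves ending at $z$. Small translates of an $\ep$-curve are $\ep$-curves, so $\tau$ is lower semicontinuous. Appending a line segment shows that
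$$
\tau(z'+tF(z))\ge\tau(z')+t
$$
whenever $z\in K$, $t\ge0$ and $|z'-z|+t$ is small, uniformly in $z$. A sufficiently fine mollification $s$ of $\tau$ therefore satisfies $Fs\ge1$ on $K$.
\end{proof}

\begin{lem}\label{wirtinger}
If $L>L(M)$, $u\in\cD$ and $\Psi u=0$, then $\|u\|\le\frac L{2\pi}\|Pu\|$.
\end{lem}

\begin{proof}
Choose $L(M)<L'<L$, take $s$ from Lemma~\ref{escape}, and let $a$ be a smooth function equal to $\tan\big(\pi(s-L'/2)/L\big)$ near $S^*M$. Then $Va\ge\frac{2\pi}L(1+a^2)$ on $S^*M$. Put $A=\Op(a)$. Since $B_a(u,u)=0$,
$$
\frac{2\pi}L\big(\|u\|^2+\|Au\|^2\big)\le\langle\Op(Va)u,u\rangle\le2\|Au\|\,\|Pu\|\le\frac{2\pi}L\|Au\|^2+\frac L{2\pi}\|Pu\|^2.
$$
Cancelling the terms containing $Au$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (i) fails for some $L>L(M)$. Then there are $h_k\to0$ and $v_k\in D(H)$ with
$$
1=\|v_k\|>k\|\Psi_{h_k}v_k\|+\frac L{2\pi}\|P_{h_k}v_k\|.
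$$
The class $v=[v_k]\in\cD$ satisfies $\|v\|=1$, $\Psi v=0$ and $\|Pv\|\le2\pi/L$. This contradicts Lemma~\ref{wirtinger}, applied with a length strictly between $L(M)$ and $L$. So (i) holds.

The lower bound in \eqref{bounds} follows from (i) when $\lambda_j\ge\lambda_0$. On the finitely many remaining eigenspaces it follows from \eqref{uc}.

For $u$ as in (ii), we have $\|(H-\lambda)u\|\le\delta(2\lambda^{1/2}+\delta)\|u\|$. Choose $L>L(M)$ with $L\delta<\pi$. For large $\lambda$, the last term of \eqref{quasi} can then be absorbed on the left.

Part (iii) follows from (i) by the Fourier transform argument of \cite{BZ,Mi}, which we include in order to keep track of the time. First take initial data in $D(H)\times H^1_0$. For real $\chi\in C_c^\infty(\RR)$, the Fourier transform of $\chi w$ in $t$ satisfies
$$
(H-\tau^2)\widehat{\chi w}(\tau)=(2\chi'w_t+\chi''w)\,\widehat{\ }\,(\tau).
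$$
Plancherel's theorem and \eqref{upper2}, with $\lambda=\max(\tau^2,1)$, give the upper bound. This also defines $\pa_\nu w$ for all solutions of finite energy.

For the lower bound, fix $L(M)<L<T'<T$. By approximating $\sin(\pi t/T')$ we can choose $\chi\in C_c^\infty(0,T')$ with $\|\chi\|_2>\frac L\pi\|\chi'\|_2$. Apply \eqref{quasi} for $\tau^2\ge\lambda_0$, and write $\|w\|_T$ for the norm of $L^2((0,T)\times M)$. In space-time $L^2$ norms, we obtain
$$
\|\chi w_t\|\le C\|\chi\pa_\nu w\|+\frac L\pi\|\chi'w_t\|+C\|w\|_T.
$$
Now $\|w_t(t)\|^2=\frac12E+\frac14\pa_t^2\|w(t)\|^2$. So $\|\chi w_t\|^2=\frac12E\|\chi\|_2^2+O(\|w\|_T^2)$, and likewise for $\chi'$. Hence
\begin{equation}\label{weakobs}
E^{1/2}\le C\|\pa_\nu w\|_{L^2((0,T')\times Y)}+C\|w\|_T.
\end{equation}
The last term is compact relative to the energy, and it is removed as in \cite{BLR}. By \eqref{weakobs}, the solutions with $\pa_\nu w=0$ on $(0,T)\times Y$ form a finite dimensional space. Applying \eqref{weakobs} to difference quotients in $t$ shows that $\pa_t$ preserves this space. An eigenvector of $\pa_t$ would contradict \eqref{uc}, so the space is zero.

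If the lower bound failed, there would be solutions of unit energy whose normal derivatives tend to zero on $(0,T)\times Y$. Their weak limits lie in the space just considered, so $\|w\|_T\to0$ along this sequence. This contradicts \eqref{weakobs}.
\end{proof}

{\it Remark.} The constants in \eqref{quasi} do not depend on the curvature of the boundary. Indeed, one pair $C,\lambda_0$ serves for all Lipschitz domains $M'\subset M$ on whose boundaries a given smooth field $Z$ satisfies \eqref{Z}. To see this, let the domain depend on $k$ in Section~\ref{limit}, and use ultraproducts in place of ultrapowers. The constant in \eqref{upper1} is uniform, and nothing else changes.

\section{Necessity of the geodesic condition}\label{necessity}
To prove Theorem~\ref{converse} we turn a trapped geodesic into a closed one, near which the metric is that of the round sphere, as in \cite[Example 5]{HT}. Closing geodesics by $C^1$ perturbations is treated in \cite{Ri}; the elementary version below is enough for us.

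For $\Lambda>0$, an orthogonal matrix $O$ and small $\rho>0$, a \emph{spherical tube} is the quotient of $\{(s,y)\in\RR\times\RR^{n-1}:|y|<\rho\}$ by $(s+\Lambda,y)\sim(s,Oy)$, with the metric
$$
g_*=\cos^2r\,ds^2+dr^2+\sin^2r\,d\omega^2,\qquad y=r\omega,\quad|\omega|=1.
$$
It is locally isometric to a neighbourhood of a great circle in $S^n$.

\begin{lem}\label{tube}
Suppose that $M$ has a trapped geodesic. Then every $C^1$ neighbourhood of $g$ contains a smooth metric for which a spherical tube is isometrically immersed in a compact subset of the interior of $M$. Its core is embedded if $n\ge3$, and has only transversal double points if $n=2$.
\end{lem}

\begin{proof}
Fix $\ep>0$. By compactness, the trapped geodesic contains segments of length at least one whose initial and final points in $S^*M$ are arbitrarily close. In a chart, the acceleration of a geodesic is a continuous function of its position and velocity. So such a segment can be closed up by a $C^2$ small change near one end.

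Apply $\Phi_{-t}$, with $t>0$ small and chosen before the segment, to move the closed curve into the interior of $M$. Then approximate the curve in $C^2$ and the metric in $C^1$. We obtain a smooth metric $g_1$ within $\ep$ of $g$, and a smooth closed curve in the interior with geodesic curvature at most $\ep$. We may assume that the curve is in general position, as in the statement.

If $n=2$, we make a further change near each double point $q$. In normal coordinates at $q$, write each branch as a graph over its tangent line. Multiply the graphing function by a rescaled cutoff that vanishes near $q$. On a small enough scale, this keeps the curvature $O(\ep)$. On a still smaller disc about $q$, replace $g_1$ by the metric of the unit sphere in normal coordinates. The two metrics agree to first order at $q$, so they can be glued with an arbitrarily small $C^1$ error. Near $q$, both branches are now great circles.

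Take Fermi coordinates $(s,y)$ along the curve, using a parallel frame of its normal bundle. If $\kappa$ is the curvature vector, then
$$
g_1=(1-2\kappa(s)\cdot y)\,ds^2+|dy|^2+O(r^2),\qquad g_*=ds^2+|dy|^2+O(r^2).
$$
Let $\chi$ be a cutoff equal to one on $[0,1]$. For small $\rho$, the metric $g_1+\chi(r/\rho)(g_*-g_1)$ is within $O(\ep)$ of $g_1$ in $C^1$. It is well defined also for $n=2$, because $g_*=g_1$ on both sheets wherever the tube overlaps itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $g'$ be a metric given by Lemma~\ref{tube}. For $l=2\pi m/\Lambda$ with $m\in\mathbb N$, the function $e^{ils}\cos^lr$ is defined on the tube. It is locally the restriction to $S^n$ of the harmonic function $(x_1+ix_2)^l$. So it solves the eigenvalue equation with eigenvalue $\mu_m=l(l+n-1)$.

Cut it off away from $r=0$, and push it forward to $M$ by summing over sheets. The squared norm of the result is comparable to $l^{-(n-1)/2}$, since for $n=2$ the cross terms at double points are only $O(l^{-1})$. After normalization we have functions $v_m$, supported in a fixed compact subset of the interior, with
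\begin{equation}\label{qm}
\|v_m\|=1,\qquad\|(H-\mu_m)v_m\|\le\ep_m:=\exp(-3c\mu_m^{1/2})
\end{equation}
for some $c>0$ and all large $m$.

To pass from quasimodes to eigenfunctions we move the boundary, following the idea of \cite{Ha}. Cut off $Z$ so that it vanishes near the tube, and put $g^t=\Phi_t^*g'$ for $0\le t\le t_0$. We may assume that all these metrics lie in the given neighbourhood of $g$ and satisfy $\nu_Z\ge1/2$. The estimate \eqref{qm} holds for each of them.

By the min-max principle, the eigenvalues $\lambda_j(t)$ are Lipschitz in $t$. If $u$ is an eigenfunction of $g^t$ with eigenvalue $\lambda$, then \eqref{R} gives, with $u$ and $\lambda$ held fixed,
$$
\frac d{dt}\int_M\big(|\nabla u|^2_{g^t}-\lambda|u|^2\big)\,dg^t=-\int_Y\nu_Z|\pa_\nu u|^2d\sigma=:-Q(u).
$$
By first order perturbation theory, for almost every $t$ the numbers $-\lambda_j'(t)$ with $\lambda_j(t)=\lambda$ are the eigenvalues of $Q$ on this eigenspace. In particular each $\lambda_j(t)$ is nonincreasing. Put
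$$
F_m(t)=\sum_{j\,:\,|\lambda_j(t)-\mu_m|\le\ep_m}|\lambda_j'(t)|.
$$
By monotonicity, each $j$ contributes at most $2\ep_m$ to $\int_0^{t_0}F_m\,dt$, and only $O(\mu_m^{n/2})$ values of $j$ contribute. Hence $\sum_m\exp(2c\mu_m^{1/2})F_m(t)$ is finite for almost every $t$.

Fix such a $t$, at which all the $\lambda_j$ are differentiable. For large $m$, \eqref{qm} provides an eigenvalue within $\ep_m$ of $\mu_m$. \emph{Every} normalized eigenfunction $u$ with this eigenvalue satisfies
$$
\|\pa_\nu u\|^2_{L^2(Y)}\le2Q(u)\le2F_m(t)\le\exp(-2c\mu_m^{1/2}).
$$
After decreasing $c$, this proves the first assertion.

Let $\mathcal N$ be the set of $C^1$ metrics for which $M$ has no trapped geodesic. It is open, by the Arzel\`a--Ascoli theorem. Let $\mathcal U_k$ be the set of $C^1$ metrics having an eigenvalue $\lambda$ all of whose normalized eigenfunctions satisfy $Q(u)<\lambda/k$. This set is also open. Indeed, under $C^1$ convergence of metrics, each $\lambda_j$ converges, normalized eigenfunctions subconverge in $H^1_0$, and $Q$ converges along the subsequence by \eqref{R}.

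We have just shown that $\mathcal N\cup\mathcal U_k$ is dense, so $\mathcal N\cup\bigcap_k\mathcal U_k$ is residual. The lower bound holds on $\mathcal N$ by Theorem~\ref{main}, and it fails on $\bigcap_k\mathcal U_k$.
\end{proof}

\section{Further examples}\label{further}
The last two examples concern the regularity hypotheses of Theorem~\ref{main}.

\medskip
{\it Example 4 --- a H\"older boundary.} Let $M$ be the cardioid, the image of the closed unit disc under $F(z)=(1+z)^2$. Near its cusp, the boundary is a $C^{2/3}$ graph. The function $v=u_1\circ F$ is positive and superharmonic, so $|\pa_\nu v|\ge c>0$ on the circle away from $z=-1$. Therefore
$$
\int_Y|\psi_1|^2d\sigma=\int_0^{2\pi}\frac{|\pa_\nu v|^2}{2|1+e^{i\theta}|}\,d\theta=\infty,
$$
and the upper bound fails.

\medskip
{\it Example 5 --- a Lipschitz metric.} Oscillating coefficients are known to destroy observability at H\"older regularity \cite{CZ}. We construct a Lipschitz metric in dimension four which has no trapped geodesic, and for which \eqref{quasi} fails whatever the constants. The lower bound in (ii) also fails, for every $\delta>0$. The example does not decide the corresponding question for individual eigenfunctions.

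Let $M=(\RR/2\pi\mathbb Z)^2_{x_1,x_2}\times[-2,2]_z\times[-\frac12,\frac12]_w$, with
$$
p=\zeta^2+\omega^2+e^z\xi_1^2+e^{-z}\xi_2^2+2(w+\gamma)\xi_1\xi_2 .
$$
Here $\gamma$ is a Lipschitz function supported in the interior and smooth for $w\ne0$, with $|\gamma|\le\frac14$ and $|\pa_w\gamma|\le\frac12$. We understand Hamilton's equations in the wide sense of Filippov, which allows any convex combination of limits of $\nabla\gamma$.

Along a geodesic, $|\dot\xi_1|+|\dot\xi_2|\le C|\xi_1\xi_2|$, so $\xi_1\xi_2$ vanishes either identically or nowhere. If it vanishes nowhere, $w$ is a strictly convex or strictly concave function of time. If it vanishes identically, $\xi_1$ and $\xi_2$ are constant. Then either $z$ is strictly convex or concave, or $\xi_1=\xi_2=0$ and $(z,w)$ moves along a line. In every case $(z,w)$ cannot remain bounded on $\RR$, so no geodesic is trapped.

A wave proportional to $e^{ix_1/h}$ is turned back as $z$ increases, and one proportional to $e^{ix_2/h}$ is turned back as $z$ decreases. We choose $\gamma$ to be a grating that converts each into the other. Put
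$$
h=8^{-j},\quad\lambda=2h^{-2},\quad I=[\tfrac1{10},\tfrac15],\quad\kappa_1=(2-e^z)^{1/2},\quad\kappa_2=(2-e^{-z})^{1/2},
$$
so that $0<\kappa_1<\kappa_2$ on $I$. Let $A_1$ be a real solution of $h^2A''=(e^z-2)A$ decaying at $+\infty$. Let $A_2$ be a real solution of $h^2A''=(e^{-z}-2)A$ decaying at $-\infty$. By the WKB approximation, they can be normalized so that on $I$
$$
A_m=\kappa_m^{-1/2}\cos(S_m/h)+O(h),\quad hA_m'=-\kappa_m^{1/2}\sin(S_m/h)+O(h),\quad S_m'=\kappa_m .
$$
Let $\theta(z)$ be smooth, equal to $0$ to the left of $I$ and to $\pi/2$ to its right. Take $\chi,\tilde\chi\in C_c^\infty(1,2)$ with $\chi\not\equiv0$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. For all large $j$, set
\begin{gather*}
\gamma=-8h\,\tilde\chi(2^jw)\,\theta'(\kappa_1\kappa_2)^{1/2}\sin\frac{S_1-S_2}h\,\cos\frac{x_1-x_2}h\quad\text{on }\{2^{-j}<w<2^{1-j}\},\\
v=\chi(2^jw)\big(A_1\sin\theta\,e^{ix_1/h}+A_2\cos\theta\,e^{ix_2/h}\big),
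\end{gather*}
and put $\gamma=0$ outside these layers. Then $\gamma$ has the required properties. We cut off $v$ near $|z|=3/2$, in the classically forbidden region, with an exponentially small error.

Consider $h^2(H-\lambda)v$. The terms from differentiating $\chi$ and the volume density have norm $O(h^24^j+h2^{-j})\|v\|=o(h)\|v\|$. At order $h$, the derivatives of $\theta$ produce
$$
2h\chi\theta'\big(\kappa_1^{1/2}\cos\theta\,\sin(S_1/h)\,e^{ix_1/h}-\kappa_2^{1/2}\sin\theta\,\sin(S_2/h)\,e^{ix_2/h}\big).
$$
The operator $-h^2(\pa_1\gamma\pa_2+\pa_2\gamma\pa_1)$ produces the negative of this expression, together with finitely many terms $h\chi q(z)e^{i\varphi/h}$. Here $q$ is smooth and supported in $I$, and $\varphi$ is one of
$$
x_1\pm(S_1-2S_2),\qquad x_2\pm(2S_1-S_2),\qquad2x_1-x_2+f(z),\qquad2x_2-x_1+f(z),
$$
where $f$ stands for an integer combination of $S_1$ and $S_2$.

Let $p_0$ be $p$ without its last term. For the first two phases, $p_0(d\varphi)-2$ equals $4\kappa_2(\kappa_2-\kappa_1)$ and $4\kappa_1(\kappa_1-\kappa_2)$ respectively. For the other two it is at least $2$. So it does not vanish on $I$. Subtracting the functions $h\chi q\,e^{i\varphi/h}/(p_0(d\varphi)-2)$ from $v$, we obtain a smooth $u$, supported in the interior, with
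$$
\pa_\nu u=0,\qquad\|(H-\lambda)u\|=o(\lambda^{1/2})\|u\|\quad\text{as }j\to\infty.
$$
This violates \eqref{quasi}.

Finally, let $u'$ be the projection of $u$ onto the cluster in (ii). Then $\|u-u'\|=o(\|u\|)$ and $\|(H-\lambda)(u-u')\|=o(\lambda^{1/2})\|u\|$. The estimate \eqref{upper2} remains valid, because the metric is smooth near $Y$. Applied to $u-u'$, it gives $\|\pa_\nu u'\|_{L^2(Y)}=o(\lambda^{1/2})\|u'\|$.

\begin{thebibliography}{99}
\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962), 417--453.
\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.
\bibitem{Bu} N. Burq, \emph{Contr\^olabilit\'e exacte des ondes dans des ouverts peu r\'eguliers}, Asymptot. Anal. 14 (1997), 157--191.
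\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau, \emph{Measure and continuous vector field at a boundary}, I and II, preprints, 2024.
\bibitem{BZ} N. Burq and M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.
\bibitem{CZ} C. Castro and E. Zuazua, \emph{Concentration and lack of observability of waves in highly heterogeneous media}, Arch. Ration. Mech. Anal. 164 (2002), 39--72.
\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. 220 (2018), 297--339.
\bibitem{GZ} J. Galkowski and S. Zelditch, \emph{Lower bounds for Cauchy data on curves in a negatively curved surface}, arXiv:2002.09456.
\bibitem{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993), 559--607.
\bibitem{Ha} A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010), 605--618.
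\bibitem{HT} A. Hassell and T. Tao, \emph{Upper and lower bounds for normal derivatives of Dirichlet eigenfunctions}, Math. Res. Lett. 9 (2002), 289--305; erratum, ibid. 17 (2010), 793--794.
\bibitem{JK} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.
\bibitem{LKMV} M. S. Liv\v sic, N. Kravitsky, A. S. Markus and V. Vinnikov, \emph{Theory of commuting nonselfadjoint operators}, Kluwer, 1995.
\bibitem{Mi} L. Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. 218 (2005), 425--444.
\bibitem{MT} M. Mitrea and M. Taylor, \emph{Boundary layer methods for Lipschitz domains in Riemannian manifolds}, J. Funct. Anal. 163 (1999), 181--251.
\bibitem{MRS} C. Morawetz, J. Ralston and W. Strauss, \emph{Decay of solutions of the wave equation outside nontrapping obstacles}, Comm. Pure Appl. Math. 30 (1977), 447--508.
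\bibitem{Ne} J. Ne\v cas, \emph{Les m\'ethodes directes en th\'eorie des \'equations elliptiques}, Masson, 1967.
\bibitem{Oz} S. Ozawa, \emph{Asymptotic property of eigenfunction of the Laplacian at the boundary}, Osaka J. Math. 30 (1993), 303--314.
\bibitem{Re} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.
\bibitem{Ri} L. Rifford, \emph{Closing geodesics in $C^1$ topology}, J. Differential Geom. 91 (2012), 361--381.
\bibitem{Xu} X. Xu, \emph{Upper and lower bounds for normal derivatives of spectral clusters of Dirichlet Laplacian}, arXiv:1004.2517.
\end{thebibliography}

\end{document}
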